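# Relative hyperbolicity of free-by-free groups defined by high powers of arbitrary automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Gültepe determined when high powers of outer automorphisms $\phi_1,\dots,\phi_k$ of a free group $F$ give a hyperbolic extension, and when they give a cusp-preserving relatively hyperbolic one. We treat arbitrary $\phi_i$ and arbitrary relatively hyperbolic structures. For all large exponents, $F\rtimes F_k$ is hyperbolic relative to explicit graphs of free groups, and these subgroups are parabolic in every relatively hyperbolic structure. This gives a necessary and sufficient condition for relative hyperbolicity. We also show that these groups are hyperbolic exactly when they contain no $\mathbb Z^2$.

## 1. Introduction

Let $F$ be a nonabelian free group of finite rank. For $Q\le \mathrm{Out}(F)$, let $E_Q$ be its preimage in $\mathrm{Aut}(F)$. For $\phi\in\mathrm{Out}(F)$, let $\mathcal L(\phi)$ be its finite set of attracting laminations, and put $\mathcal L^\pm(\phi)=\mathcal L(\phi)\cup\mathcal L(\phi^{-1})$.

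Fix $\phi_1,\dots,\phi_k\in\mathrm{Out}(F)$, with representatives $\Phi_i$. Our only standing assumption is that **each $\phi_i$ fixes every member of $\mathcal L^\pm(\phi_i)$**. Every outer automorphism has a power with this property. It holds for rotationless automorphisms, which are the setting of [GG1, GG2]. For positive integers $\mathbf m=(m_1,\dots,m_k)$ put
$$G_{\mathbf m}=\langle F,t_1,\dots,t_k\mid t_i^{-1}gt_i=\Phi_i^{m_i}(g)\rangle=F\rtimes F_k,\qquad Q_{\mathbf m}=\langle\phi_1^{m_1},\dots,\phi_k^{m_k}\rangle .$$

A group is *relatively hyperbolic* if it is hyperbolic relative to a finite, possibly empty, collection of proper subgroups. We take peripheral subgroups to be infinite. A subgroup is *parabolic* if it is conjugate into a peripheral subgroup.

### Previous results

The case $k=1$ is understood. The mapping torus is hyperbolic exactly when $\phi_1$ is atoroidal [BF, Br]. In general it is hyperbolic relative to the mapping tori of the maximal polynomially growing subgroups [GL, DL, Gh], and these are not relatively hyperbolic [Ha].

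For $k\ge2$, hyperbolic extensions were constructed from fully irreducible automorphisms in [BFH1, KL, DT], and from independent atoroidal ones in [Uy]. An analogue for endomorphisms is in [Aj]. The sharp statement for high powers is the main theorem of Ghosh and Gültepe.

> **[GG1, Theorem 1.1].** Suppose the $\phi_i$ are exponentially growing and no two have a common power. Then all sufficiently high powers generate a free group with hyperbolic extension if and only if every $\phi_i$ is atoroidal and the sets $\mathcal L^\pm(\phi_i)$ are pairwise disjoint.

To my knowledge, the best results on relative hyperbolicity for $k\geq 2$ are [GG2, Theorem 1.1] and [GG1, §§3, 5]. They concern *cusp-preserving* structures, whose peripheral subgroups are normalizers of finitely generated subgroups of $F$ preserved up to conjugacy by the whole quotient. Question 1 of [GG2] asks for necessary and sufficient conditions for relative hyperbolicity. Section 6 of [GG1] records that no sufficient condition for its failure is known, and asks about a specific example that is not cusp-preserving. We settle these problems for high powers.

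### New results

A *malnormal family* is a conjugation-invariant set of nontrivial self-normalizing subgroups of $F$ with pairwise trivial intersections. It is a *malnormal system* if its members are finitely generated and fall into finitely many conjugacy classes. Both $\emptyset$ and $\{F\}$ are allowed. Write $\mathcal B\sqsubset\mathcal B'$ if each member of $\mathcal B$ lies in a member of $\mathcal B'$.

For a malnormal system $\mathcal B$, let $\mathcal L_{\mathcal B}(\phi)\subset\mathcal L(\phi)$ consist of the laminations not carried by $\mathcal B$. There is a malnormal system $\mathcal N_{\mathcal B}(\phi)$ carrying exactly the conjugacy classes that are attracted to no member of $\mathcal L_{\mathcal B}(\phi)$; see §2.2. For example, $\mathcal N_\emptyset(\phi)$ is the *sink* of [GG1, GG2].

**Definition.** A malnormal system $\mathcal B$ is *saturated* if

* **(S1)** $\mathcal N_{\mathcal B}(\phi_i)\sqsubset\mathcal B$ and $\mathcal N_{\mathcal B}(\phi_i^{-1})\sqsubset\mathcal B$ for every $i$;
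* **(S2)** $\mathcal B$ carries every lamination in $\mathcal L^\pm(\phi_i)\cap\mathcal L^\pm(\phi_j)$ whenever $i\ne j$.

These conditions are modelled on the admissible systems of [GG2]. The difference is that $\mathcal B$ need not be invariant under any $\phi_i$.

Given a saturated $\mathcal B$, put $\mathcal C_i=\mathcal N_{\mathcal B}(\phi_i)$ and form a finite graph of groups. It has one vertex group $B$ for each conjugacy class in $\mathcal B$. It has one edge group $C$ for each $i$ and each conjugacy class in $\mathcal C_i$. This edge is attached at one end by the inclusion of $C$ in a member of $\mathcal B$, and at the other by $\Phi_i^{m_i}$ followed by inclusion. Let $\mathcal P_{\mathbf m}(\mathcal B)$ be the collection of fundamental groups of the components. We will see that they embed in $G_{\mathbf m}$ when the exponents are large.

**Theorem A.** *There is a least saturated system $\mathcal B_0$. There is $M$ such that the following hold whenever all $m_i\ge M$.*

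1. *$G_{\mathbf m}$ is hyperbolic relative to $\mathcal P_{\mathbf m}(\mathcal B_0)$.*
2. *The members of $\mathcal P_{\mathbf m}(\mathcal B_0)$ are parabolic in every relatively hyperbolic structure on $G_{\mathbf m}$. None of them is relatively hyperbolic.*
3. *$G_{\mathbf m}$ is hyperbolic if and only if $\mathcal B_0=\emptyset$. It is relatively hyperbolic if and only if $\mathcal B_0\ne\{F\}$. In that case the $\phi_i^{m_i}$ freely generate $Q_{\mathbf m}$, and $G_{\mathbf m}\cong E_{Q_{\mathbf m}}$.*
4. *Suppose the $\phi_i$ have infinite order and no two have a common nontrivial power. If $\mathcal B_0=\{F\}$, then no finitely generated $Q$ containing a positive power of each $\phi_i$ has $E_Q$ relatively hyperbolic. Hence $E_{Q_{\mathbf m}}$ is relatively hyperbolic if and only if $\mathcal B_0\neq\{F\}$.*

The empty system is saturated exactly when the $\phi_i$ are atoroidal and the sets $\mathcal L^\pm(\phi_i)$ are pairwise disjoint. So [GG1, Theorem 1.1] corresponds to the case $\mathcal B_0=\emptyset$. Theorem A allows periodic conjugacy classes, polynomially growing generators and shared laminations. Its peripheral subgroups can have cyclic image in $F_k$, and they can meet $F$ in infinitely generated subgroups (§8).

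Theorem A follows from the next two results.

**Theorem B.** *For every saturated $\mathcal B$ there is $M$ such that, if all $m_i\ge M$, the groups in $\mathcal P_{\mathbf m}(\mathcal B)$ embed in $G_{\mathbf m}$ and $G_{\mathbf m}$ is hyperbolic relative to them. They are proper subgroups if $\mathcal B\ne\{F\}$.*

**Theorem C.** *Let $E$ be a finitely generated group containing $F$ as a normal subgroup. Suppose $t_1,\dots,t_k\in E$ are such that $g\mapsto t_i^{-1}gt_i$ represents a positive power of $\phi_i$. Suppose their images in $E/F$ generate infinite undistorted cyclic subgroups with pairwise trivial intersections. Then the members of $\mathcal B_0$ are parabolic in every relatively hyperbolic structure on $E$.*

We also obtain an algebraic form of the hyperbolicity criterion.

**Corollary D.** *If all $m_i$ are sufficiently large, the following are equivalent:*

* *(a) $G_{\mathbf m}$ is hyperbolic;*
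* *(b) $G_{\mathbf m}$ contains no $\mathbb Z^2$;*
* *(c) all $\phi_i$ and all commutators $[\phi_i^{m_i},\phi_j^{m_j}]$ with $i\neq j$ are atoroidal.*

The combination theorem of [MR], used in [GG2], requires type-preserving edge maps, which we do not have. Instead we prove a linear homological isoperimetric inequality. It comes from two estimates for transportation norms of $0$-chains, one at the vertices and one along the edges of the Cayley tree of $F_k$.

## 2. Preliminaries

### 2.1 Words and malnormal systems

Fix a basis $S$ of $F$, with Cayley tree $T$. Elements of $F$ are reduced words, and a word *occurs* in another if it or its inverse is a subword. A *language* is a set of reduced words closed under subwords and inverses.

For a language $W$, let $|g|_W$ be word length with respect to $S\cup W$. This is the least number of pieces, each a letter or a member of $W$, into which the reduced word $g$ can be cut. It does not increase on passing to subwords.

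For a nontrivial finitely generated $B\le F$, let $T_B\subset T$ be its minimal subtree. For a malnormal system $\mathcal B$, let $W(\mathcal B)$ be the language of labels of segments in the trees $T_B$, $B\in\mathcal B$. Write $|g|_{\mathcal B}=|g|_{W(\mathcal B)}$. This length is bi-Lipschitz equivalent to word length with respect to $S$ together with conjugacy representatives of the members of $\mathcal B$. In particular, automorphisms preserving $\mathcal B$ are Lipschitz for it.

A *line* is a bi-infinite reduced word up to shift and inversion. A nontrivial conjugacy class determines a periodic line. A line is *carried* by $\mathcal B$ if it lifts into some $T_B$. For the line of $[g]$, this means that $g$ lies in a member of $\mathcal B$. We use four standard facts about Stallings graphs; see [KM].

**(M1)** There is $r\ge1$ such that $\operatorname{diam}(T_B\cap T_{B'})<r$ for distinct $B,B'\in\mathcal B$. Hence, if $uvw$ is reduced, $uv,vw\in W(\mathcal B)$, and $v$ has at least $r$ letters, then $uvw\in W(\mathcal B)$. Also, a line is carried by $\mathcal B$ exactly when all its subwords lie in $W(\mathcal B)$.

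**(M2)** The nontrivial intersections of members of $\mathcal B$ with members of $\mathcal B'$ form a malnormal system $\mathcal B\wedge\mathcal B'$. It carries exactly the lines carried by both.

**(M3)** If nontrivial $g,h$ lie in distinct members of $\mathcal B$, then $g^nh^n$ lies in no member for large $n$. Indeed, its axis has long overlaps with the axes of both $g$ and $h$. Consequently, $\mathcal B'\sqsubset\mathcal B$ if and only if every conjugacy class carried by $\mathcal B'$ is carried by $\mathcal B$.

**(M4)** Finitely many nontrivial finitely generated subgroups have a *malnormal closure*. This is a malnormal system which is least among all malnormal families whose members contain the given subgroups.

To construct it, start with the disjoint union of their Stallings graphs. Whenever a nontrivial reduced word labels loops at two distinct vertices, identify these vertices and fold. The groups based at the two vertices lie in one member of any such family. The label of any path joining the vertices normalizes that member, and so lies in it. Thus every step is forced. The number of vertices decreases, and the process ends with a malnormal system.

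### 2.2 Laminations

The sets of lines in which a given word occurs form a basis for the weak topology. A *lamination* is a nonempty closed set $\Lambda$ of lines. It is determined by its language $W(\Lambda)$. We recall the following from [BFH2, §3.1].

* $\mathcal L(\phi^n)=\mathcal L(\phi)$ for $n>0$.
* Each $\Lambda\in\mathcal L(\phi)$ is the closure of a *generic leaf* $\lambda$. This line is nonperiodic and *birecurrent*: each of its subwords occurs infinitely often in both ends.
* There are $q\geq1$ and an open set $U$ such that $\phi^q(U)\subset U$ and the sets $\phi^{qn}(U)$, $n\geq 0$, form a neighbourhood basis of $\lambda$. We call these sets *attracting neighbourhoods*.

If $\Lambda\in\mathcal L(\phi)$ is not carried by $\mathcal B$, then some word outside $W(\mathcal B)$, of length at least two, recurs in a generic leaf. Therefore
$$|\cdot|_{\mathcal B}\text{ is unbounded on }W(\Lambda)\text{ for every }\Lambda\in\mathcal L_{\mathcal B}(\phi).\tag{1}$$

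From now on, $\phi$ denotes an outer automorphism fixing every member of $\mathcal L^\pm(\phi)$. Put $W_\phi=\bigcup_{\Lambda\in\mathcal L(\phi)}W(\Lambda)$.

A line $\ell$ is *attracted* to $\Lambda\in\mathcal L(\phi)$ if each word of $W(\Lambda)$ occurs in $\phi^n(\ell)$ for all large $n$. This notion is unchanged on replacing $\phi$ by a positive power. Every line in an attracting neighbourhood is attracted. If a leaf of a $\phi$-invariant lamination $\Lambda'$ is attracted to $\Lambda$, then $\Lambda\subset\Lambda'$.

**Theorem 2.1** (Handel–Mosher [HM, Theorems F and H; Part III, Proposition 1.4]). *There are a duality bijection $\Lambda\mapsto\Lambda^*$ from $\mathcal L(\phi)$ to $\mathcal L(\phi^{-1})$ and malnormal systems $\mathcal A_\phi(\Lambda)=\mathcal A_{\phi^{-1}}(\Lambda^*)$ with these properties.*

* *(a) A conjugacy class is carried by $\mathcal A_\phi(\Lambda)$ if and only if it is not attracted to $\Lambda$.*
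* *(b) A line not carried by $\mathcal A_\phi(\Lambda)$ is attracted to $\Lambda$ under $\phi$, or to $\Lambda^*$ under $\phi^{-1}$.*

The theorem is stated in [HM] for rotationless $\phi^{\pm1}$, and it applies here by passing to a power. Define
$$\mathcal N_{\mathcal B}(\phi)=\bigwedge_{\Lambda\in\mathcal L_{\mathcal B}(\phi)}\mathcal A_\phi(\Lambda),$$
where the empty meet is $\{F\}$. By (a) and (M3), this system is preserved by every representative of $\phi$. It depends only on the set of laminations of $\phi$ carried by $\mathcal B$, and it increases with that set.

The sink $\mathcal N_\emptyset(\phi)$ carries exactly the conjugacy classes of at most polynomial growth [GG1, Lemma 3.6]. By [Br], it is empty exactly when $\phi$ is atoroidal.

**Lemma 2.2.** *Let $\Lambda\in\mathcal L(\phi)$ and $w\in W(\Lambda)$. Let $\Psi$ represent a positive power of $\phi$.*

* *(a) If $[g]$ is attracted to $\Lambda$, then $w$ occurs in the reduced word $\Psi^n(g)$ for all large $n$.*
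* *(b) $w$ is a subword of $\Psi^n(s)$ for some $s\in S^{\pm1}$ and $n\ge0$.*
* *(c) $\Lambda$ contains no member of $\mathcal L(\phi^{-1})$.*

*Proof.* (a) Choose $w'\in W(\Lambda)$ with two disjoint occurrences of $w$. The cyclic length of $\Psi^n(g)$ tends to infinity, because generic leaves are nonperiodic. For large $n$, the word $w'$ occurs in the periodic line of $\Psi^n(g)$ and is shorter than its cyclically reduced part. One of the two occurrences of $w$ then lies within a single copy of that part.

(b) Periodic lines are dense, so some $[g]$ is attracted to $\Lambda$. Let $l$ be the length of $g$. Apply (a) to a word with $l$ disjoint occurrences of $w$. The word $\Psi^n(g)$ is a concatenation of at most $l$ subwords of the words $\Psi^n(s)$, so one occurrence is not cut.

(c) Suppose $\Lambda'\subset\Lambda$ with $\Lambda'\in\mathcal L(\phi^{-1})$. Take $[g]$ attracted to $\Lambda$. Take an attracting neighbourhood $U$ for $\Lambda'$ that omits the line of $[g]$, with $\phi^{-q}(U)\subset U$. Then $\phi^{qn}[g]\in U$ for large $n$. This gives $[g]\in U$, a contradiction. ∎

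**Lemma 2.3.** *Let $\Phi$ represent $\phi$, and let $1\ne g\in F$.*

* *(a) Let $W_g$ be the union of the languages of the laminations to which $[g]$ is attracted. If $u_n$ is a cyclically reduced conjugate of $\Phi^n(g)$, then $|u_n|_{W_g}$ is bounded by a polynomial in $n$.*
* *(b) $|\Phi^n(g)|_{W_\phi}$ is bounded by a polynomial in $n$.*

*Proof.* By considering finitely many iterates of $g$, we may replace $\phi$ by a power. So assume $\phi$ is represented by a completely split relative train track map $f:\Gamma\to\Gamma$ [FH, Theorem 4.28]. We use these properties of $f$ ([FH, §4], [HM, Part I, §1]).

* Every circuit, and every path with endpoints at vertices, has a completely split iterate.
* The terms of a complete splitting are edges of irreducible strata, indivisible Nielsen paths, exceptional paths, and certain paths in zero strata. The tightened image of a term is completely split.
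* If $e$ is an edge of an exponentially growing (EG) stratum, then the paths $f^n_\#(e)$ are leaf segments of the associated lamination. A circuit having $e$ as a term is attracted to that lamination.

We claim that for each term $\tau$, the path $f_\#^n(\tau)$ is a concatenation of polynomially many edges and paths $f^j_\#(e)$, where $e$ is an EG edge that is a term of an iterate of $\tau$.

Induct on the height of $\tau$. The claim is immediate for EG edges. Nielsen and exceptional paths grow at most linearly. The image of a path in a zero stratum has lower height. For any remaining edge $\tau$, the path $f(\tau)$ crosses $\tau$ once and its other edges are lower. So one of its terms is $\tau$, a Nielsen path or an exceptional path, and its other terms are lower. The number $p(n)$ of pieces therefore satisfies $p(n+1)\le p(n)+p'(n)$ for a polynomial $p'$. This proves the claim.

The marking gives a quasi-isometry $\widetilde\Gamma\to T$ taking leaf segments to within bounded Hausdorff distance of leaf segments. This proves (a). It also proves (b) for the automorphism $\Phi_0$ induced by $f$ at a fixed vertex. If $\Phi(g)=h\Phi_0(g)h^{-1}$, then $\Phi^n(g)$ is the conjugate of $\Phi_0^n(g)$ by $h\Phi_0(h)\cdots\Phi_0^{n-1}(h)$. So (b) holds for $\Phi$. ∎

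### 2.3 A criterion for relative hyperbolicity

All chains are finite and integral, and $|c|$ denotes the $\ell^1$-norm of a chain $c$. A $G$-graph satisfies **(LI)** if there are a constant $K$ and finitely many $1$-cycles such that every $1$-cycle $c$ is a signed sum of at most $K|c|$ of their translates.

**Theorem 2.4** ([MP, Theorem 1.8], extending [GM, Theorem 3.25]). *Let $P_1,\dots,P_l$ be infinite finitely generated subgroups of a finitely generated group $G$. Let $X$ be a connected $G$-graph with vertex set $G\sqcup\bigsqcup_jG/P_j$, on whose edges $G$ acts freely with finitely many orbits. Then $G$ is hyperbolic relative to $\{P_j\}$ if and only if $X$ satisfies (LI).*

The cited results give "if" for any such $X$, and "only if" for the coned-off Cayley graph. The choice of $X$ does not matter. Indeed, for two such graphs choose equivariant chain maps $\alpha,\beta$ in both directions that fix the vertices. The identity $c=\beta\alpha c+\sum_ec(e)(e-\beta\alpha e)$ transfers (LI) from one to the other.

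We also use that peripheral subgroups form an almost malnormal collection, and that subgroups isomorphic to $\mathbb Z^2$ are parabolic [Os].

## 3. Saturated systems

**Lemma 3.1.** *For $\Lambda,\Lambda'\in\mathcal L(\phi)$, the following are equivalent:*

* *(i) $\Lambda'\subset\Lambda$;*
* *(ii) $\mathcal A_\phi(\Lambda')\sqsubset\mathcal A_\phi(\Lambda)$;*
* *(iii) $\mathcal A_\phi(\Lambda')$ does not carry $\Lambda$;*
* *(iv) $\mathcal A_\phi(\Lambda')$ does not carry $\Lambda^*$.*

*Proof.* Under (i), every class attracted to $\Lambda$ is attracted to $\Lambda'$. This gives (ii), by (M3).

Every word in the language of a malnormal system occurs in a periodic line carried by that system. So if $\mathcal A_\phi(\Lambda)$ carried $\Lambda$, it would carry a class in an attracting neighbourhood for $\Lambda$. This is impossible, and hence (ii) implies (iii).

Under (iii), Theorem 2.1(b), applied to a leaf of $\Lambda$, shows that $\Lambda$ contains $\Lambda'$ or $\Lambda'^*$. Lemma 2.2(c) gives (i).

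Finally, the equivalence of (ii) and (iii) for $\phi^{-1}$ is the equivalence of (ii) and (iv). ∎

**Lemma 3.2.** *Let $\mathcal B$ be saturated. Then $\mathcal N_{\mathcal B}(\phi_i)=\mathcal N_{\mathcal B}(\phi_i^{-1})$. This system carries every member of $\mathcal L^\pm(\phi_i)$ that $\mathcal B$ carries.*

*Proof.* Let $\phi=\phi_i^{\pm1}$, and suppose $\mathcal B$ carries $\Lambda\in\mathcal L(\phi)$. Then $\Lambda$ contains no member of $\mathcal L_{\mathcal B}(\phi)$. By Lemma 3.1 and (M2), both $\Lambda$ and $\Lambda^*$ are carried by $\mathcal N_{\mathcal B}(\phi)\sqsubset\mathcal B$. Thus duality matches $\mathcal L_{\mathcal B}(\phi_i)$ with $\mathcal L_{\mathcal B}(\phi_i^{-1})$, and both assertions follow. ∎

**Proposition 3.3.** *There is a least saturated system $\mathcal B_0$.*

*Proof.* The system $\{F\}$ is saturated. A meet of two saturated systems is saturated, by (M2) and the monotonicity of $\mathcal N_{\mathcal B}$. The set $\mathcal L=\bigcup_i\mathcal L^\pm(\phi_i)$ is finite. So some saturated $\mathcal B_1$ carries only those members of $\mathcal L$ that all saturated systems carry.

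For every saturated $\mathcal B$ we have $\mathcal N_{\mathcal B_1}(\phi_i)\sqsubset\mathcal N_{\mathcal B}(\phi_i)\sqsubset\mathcal B$. Let $\mathcal B_0$ be the malnormal closure of the systems $\mathcal N_{\mathcal B_1}(\phi_i)$, $1\le i\le k$. It lies below every saturated system. By Lemma 3.2, it carries the same members of $\mathcal L$ as $\mathcal B_1$. Hence it is saturated. ∎

**Lemma 3.4.** *Let $\mathcal B$ be any malnormal system and put $\mathcal C=\mathcal N_{\mathcal B}(\phi)$. If $|\cdot|_{\mathcal C}$ is unbounded on a language $V\subset W_\phi$, then $W(\Lambda)\subset V$ for some $\Lambda\in\mathcal L_{\mathcal B}(\phi)$.*

*Proof.* Suppose not. For each $\Lambda\in\mathcal L_{\mathcal B}(\phi)$ choose a word $\tau_\Lambda\in W(\Lambda)\setminus V$, called a *marker*. Choose attracting neighbourhoods $U_\Lambda$, with a common exponent $q$, such that $\tau_\Lambda$ occurs in every line of $U_\Lambda$.

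Let $r$ be the constant of (M1) for $\mathcal C$. Consider the parametrized lifts $\ell:\mathbb Z\to T$ of leaves of members of $\mathcal L(\phi)$ such that $\ell(0)=1$ and the label of $\ell[0,r+1]$ is not in $W(\mathcal C)$. They form a compact set $\mathcal K$.

No line in $\mathcal K$ is carried by $\mathcal C$. By Theorem 2.1(b) and Lemma 2.2(c), each is attracted to a member of $\mathcal L_{\mathcal B}(\phi)$. So the increasing open sets $\phi^{-qn}(\bigcup U_\Lambda)$ cover the image of $\mathcal K$, and one of them contains it. For this $n$, let $\Theta$ represent $\phi^{qn}$. Each line $\Theta(\ell)$ with $\ell\in\mathcal K$ contains a marker. By compactness again, it contains one inside a fixed ball $B(1,R)$.

Let $w\in V$ label a segment $J$ of a lifted leaf $\lambda$, and let $\ell=\Theta^{-1}(\lambda)$. Since $\Theta$ is a quasi-isometry, there is a constant $R'$, depending only on $\Theta$, such that every segment of $\lambda$ is within Hausdorff distance $R'$ of the image of a segment of $\ell$, with corresponding endpoints within $R'$.

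We may assume $J$ is longer than $2(R+R')$. Remove $R+R'$ edges from each end of $J$, and let $[x,y]\subset\ell$ correspond to what remains. Suppose a subsegment of $[x,y]$ of length $r+1$, starting at $z$, has label outside $W(\mathcal C)$. Then $z^{-1}\ell$, suitably parametrized, lies in $\mathcal K$. So $\lambda$ contains a marker inside $B(\Theta(z),R)$, and hence inside $J$. This contradicts $w\in V$.

By (M1), it follows that $|x^{-1}y|_{\mathcal C}\le r$. Since $\Theta$ preserves $\mathcal C$, it is Lipschitz for $|\cdot|_{\mathcal C}$. This bounds $|w|_{\mathcal C}$ independently of $w$, a contradiction. ∎

From here through §5, fix a saturated $\mathcal B\neq\{F\}$. For an index $a=(i,\pm)$, write
$$\phi_a=\phi_i^{\pm1},\qquad W_a=W_{\phi_a},\qquad\mathcal C_a=\mathcal C_i=\mathcal N_{\mathcal B}(\phi_a).$$

**Lemma 3.5** (bounded overlaps). *There is $D\ge1$ such that*

* *(a) $|w|_{\mathcal C_a}\le D$ for all $w\in W_a\cap W(\mathcal B)$;*
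* *(b) $|w|_{\mathcal B}\le D$ for all $w\in W_a\cap W_b$, whenever $a\ne b$.*

*Proof.* Part (a) is immediate from Lemma 3.4.

Suppose (b) fails. Since $|\cdot|_{\mathcal B}\le|\cdot|_{\mathcal C_a}$, Lemma 3.4 gives $\Lambda\in\mathcal L_{\mathcal B}(\phi_a)\cup\mathcal L_{\mathcal B}(\phi_b)$ with $W(\Lambda)\subset W_a\cap W_b$. Choose such a $\Lambda$ minimal under inclusion.

By (1) and Lemma 3.4, $\Lambda$ contains a member of $\mathcal L_{\mathcal B}(\phi_a)$ and a member of $\mathcal L_{\mathcal B}(\phi_b)$. By minimality both equal $\Lambda$. If $a$ and $b$ have the same first coordinate, this contradicts Lemma 2.2(c). Otherwise it contradicts (S2). ∎

## 4. Two inequalities for chains

### 4.1 Norms

A $0$-chain $Z$ on a connected graph is *balanced* if its coefficients sum to zero. Its *transportation norm* is $\min\{|c|:\partial c=Z\}$. Decomposing an optimal $c$ into paths shows that this is the least value of $\sum d(x_j,y_j)$ over expressions $Z=\sum(y_j-x_j)$ with $x_j,y_j\in\operatorname{supp}Z$. An $L$-Lipschitz map of vertex sets increases the norm by a factor of at most $L$.

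Let $\mathcal D$ be a malnormal system with conjugacy representatives $D_j$. Let $\widehat T_{\mathcal D}$ be the graph with vertex set $F\sqcup\mathcal D$ obtained from $T$ by joining $g$ to the *cone vertex* $gD_jg^{-1}$, for all $g$ and $j$. Denote its transportation norm by $\|\cdot\|_{\mathcal D}$.

The group $F$ acts on $\widehat T_{\mathcal D}$, freely and with finitely many orbits on edges. Automorphisms preserving $\mathcal D$ act on its vertices. On $F$, its metric is bi-Lipschitz equivalent to $|x^{-1}y|_{\mathcal D}$. The graph satisfies (LI), because $F$ is hyperbolic relative to the $D_j$ [Bo, Theorem 7.11].

Let $\widehat T_a$ be obtained from $\widehat T_{\mathcal C_a}$ by adding a *leaf edge* from $g$ to $gw$ for all $g\in F$ and $1\neq w\in W_a$. Denote its transportation norm by $\|\cdot\|_a$.

Finally, let $\pi:F\sqcup\mathcal C_a\to F\sqcup\mathcal B$ fix $F$ and send $C$ to the member of $\mathcal B$ containing it. This map is equivariant, and so it is Lipschitz from $\widehat T_{\mathcal C_a}$ to $\widehat T_{\mathcal B}$.

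### 4.2 The vertex inequality

The next proposition says that chains made of long leaf segments of different types cannot cancel one another, even after $\mathcal B$ is coned off.

**Proposition 4.1.** *There is $A\geq1$ such that all balanced chains $Z_a$ on $F\sqcup\mathcal C_a$ satisfy*
$$\sum_a\|Z_a\|_{\mathcal C_a}\le A\Big(\sum_a\|Z_a\|_a+\Big\|\sum_a\pi Z_a\Big\|_{\mathcal B}\Big).$$

*Proof.* Let $n$ be the quantity in parentheses. Implied constants below do not depend on the chains. Call a segment of $T$ an *$a$-segment* if its label is in $W_a$. Call it a *$\mathcal B$-segment* if it is a single edge or its label is in $W(\mathcal B)$. Call it *rising* if it runs monotonically towards $1$. As a chain, every segment is a difference of two rising subsegments.

*Step 1: passing to $T$.* Take an optimal chain for $\|Z_a\|_a$. Keep only its leaf edges, and replace them by the corresponding segments of $T$. We get a chain $z_a$ in $T$ which is a signed sum of at most $2n$ rising $a$-segments and satisfies
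$$\|Z_a-\partial z_a\|_{\mathcal C_a}\le n .$$
It suffices to show that $\|\partial z_a\|_{\mathcal C_a}=O(n)$.

Since $\pi$ is Lipschitz, $\|\partial\sum_az_a\|_{\mathcal B}=O(n)$. Therefore $\partial\sum_az_a=\sum_j(y_j-x_j)$, with $x_j,y_j\in F$ and $\sum_j|x_j^{-1}y_j|_{\mathcal B}=O(n)$. A $1$-chain in a tree is determined by its boundary. So $\sum_az_a$ is a signed sum of $O(n)$ rising $\mathcal B$-segments.

*Step 2: separating the types.* Let $\mathcal E_a$ be the set of edges that are the first edge of some rising $a$-segment $\sigma$ with $|\sigma|_{\mathcal B}>D$. Two rising segments with the same first edge are nested. So by Lemma 3.5(b), the sets $\mathcal E_a$ are pairwise disjoint.

Write each rising $a$-segment in $z_a$ as $\sigma'\sigma''$, where $\sigma''$ is its longest terminal subsegment with $|\sigma''|_{\mathcal B}\le D$. Every edge of $\sigma'$ lies in $\mathcal E_a$. By Lemma 3.5(a), $|\sigma''|_{\mathcal C_a}\le D^2$. Correspondingly $z_a=z_a'+z_a''$, where

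* $z'_a$ is supported on $\mathcal E_a$;
* $z''_a$ is a signed sum of $O(n)$ rising $\mathcal B$-segments, and $\|\partial z_a''\|_{\mathcal C_a}=O(n)$.

Thus $\sum_bz_b'$ is a signed sum of $O(n)$ rising $\mathcal B$-segments, and $z'_a$ is its restriction to $\mathcal E_a$. It remains to bound $\|\partial(\beta|_{\mathcal E_a})\|_{\mathcal C_a}$ uniformly over rising $\mathcal B$-segments $\beta$.

*Step 3: restricting one segment.* Let $r$ be the constant of (M1) for $\mathcal B$. The last $r$ edges of $\beta$ contribute at most $r$. Let $\beta'$ be the rest of $\beta$, and assume it has an edge in $\mathcal E_a$. Let $e$ be the first such edge. Let $\sigma$ be a rising $a$-segment starting with $e$ such that $|\sigma|_{\mathcal B}>D$. Since $D\ge1$, the segment $\sigma$ runs past the end of $\beta$.

Let $e'$ be a later edge of $\beta'$, and let $\sigma_1$ be the terminal part of $\sigma$ starting with $e'$. Cut $\sigma_1$ into $|\sigma_1|_{\mathcal B}$ many $\mathcal B$-segments. The first piece can be extended backwards to the start of $\sigma$ and remain a $\mathcal B$-segment. This is clear if the piece lies in $\beta$. Otherwise it overlaps $\beta$ in more than $r$ edges, and (M1) applies. Hence $|\sigma_1|_{\mathcal B}\ge|\sigma|_{\mathcal B}>D$, and $e'\in\mathcal E_a$.

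So $\beta'|_{\mathcal E_a}$ is a single segment, with label in $W_a\cap W(\mathcal B)$. Its $\mathcal C_a$-length is at most $D$ by Lemma 3.5(a). ∎

### 4.3 The total graph

Let $\Psi_i=\Phi_i^{m_i}$, $G=G_{\mathbf m}$ and $F_k=\langle t_1,\dots,t_k\rangle$. Define a graph $Y$ as follows. Take a *fibre* $\{v\}\times\widehat T_{\mathcal B}$ for each $v\in F_k$. For each $v$, each $i$, and each $x\in F\sqcup\mathcal C_i$, add a *crossing edge*
$$(v,i,x)\quad\text{from }(v,\pi x)\text{ to }(vt_i,\pi\Psi_ix).$$

The group $G$ acts on $Y$. The subgroup $F_k$ acts on the coordinate $v$. An element $g\in F$ acts on the last coordinate of $(v,x)$ or $(v,i,x)$ as $v^{-1}gv$. The vertices $(v,g)$ with $g\in F$ form the free orbit $G$, via $(v,g)\mapsto vg$. The graph $Y$ projects equivariantly to the Cayley tree of $F_k$.

Let $\Omega\subset Y$ consist of the cone vertices and the crossing edges with $x\in\mathcal C_i$. The quotient graph of groups $G\backslash\Omega$ is the one described in §1. Let $X$ be obtained from $Y$ by collapsing each component of $\Omega$ to a point. Then $X$ has the form required in Theorem 2.4, where the $P_j$ are stabilizers of components of $\Omega$. These groups are finitely generated, since they act cocompactly on connected graphs with finitely generated vertex stabilizers.

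For a $1$-cycle $c$ in $Y$ we use the following notation.

* $c_v$ is the part of $c$ in the fibre over $v$.
* $Z_{v,i}(c)$ is the $0$-chain on $F\sqcup\mathcal C_i$ whose coefficient at $x$ is the coefficient of $(v,i,x)$ in $c$. It is balanced, since $c$ projects to zero in the Cayley tree.
* $\mu(c)$ is the $\ell^1$-norm of the image of $c$ in $X$.

Writing $\nu(Z)=\sum_{g\in F}|Z(g)|$, we have
$$\mu(c)=\sum_v|c_v|+\sum_{v,i}\nu(Z_{v,i}(c)).\tag{2}$$

### 4.4 The edge inequality

Fix $i$, and write $\phi,\Phi,\mathcal C,\|\cdot\|_\pm$ for $\phi_i,\Phi_i,\mathcal C_i,\|\cdot\|_{(i,\pm)}$. Let $G_\Phi=\langle F,t\mid t^{-1}gt=\Phi(g)\rangle$. For $C\in\mathcal C$, let $N(C)\cong C\rtimes\mathbb Z$ be its normalizer in $G_\Phi$.

The next lemma is essentially [GG2, Theorem 1.2]. We include a short derivation from the polynomial case.

**Lemma 4.2.** *$G_\Phi$ is hyperbolic relative to the groups $N(C)$, where $C$ runs over representatives of the $G_\Phi$-orbits in $\mathcal C$.*

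*Proof.* By [DL, Gh], $G_\Phi$ is hyperbolic relative to the mapping tori of the maximal nontrivial polynomially growing subgroups. Each such subgroup lies in a unique $C\in\mathcal C$, by (M3). So its mapping torus lies in $N(C)$.

A peripheral structure may be enlarged to any finite almost malnormal collection of relatively quasiconvex subgroups containing the old peripheral subgroups up to conjugacy [Ya, Theorem 1.1]. Finitely generated undistorted subgroups are relatively quasiconvex [Hr, Theorem 1.5]. So we need to check two things.

*$N(C)$ is undistorted.* We use Mitra's retraction [Mi]. The set
$$R=\{t^jg: j\in\mathbb Z,\ g\in T_{\Phi^j(C)}\}=\{x\in G_\Phi:1\in T_{x^{-1}Cx}\}$$
is a finite union of cosets $N(C)x$. Send $t^jg$ to $t^jg'$, where $g'$ is the nearest point to $g$ in $T_{\Phi^j(C)}$. A quasi-isometry of a tree uniformly coarsely commutes with projections to convex hulls of boundary sets. So this is a Lipschitz retraction of $G_\Phi$ onto $R$, and $N(C)$ is undistorted.

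*$N(C)\cap N(C')=1$ for $C\ne C'$.* A nontrivial element of the intersection lies outside $F$. It therefore gives an automorphism $\Theta$ that represents a positive power of $\phi$ and preserves both $C$ and $C'$. By (M3), choose $g\in C$ and $h\in C'$ such that $gh$ lies in no member of $\mathcal C$. Then $[gh]$ is attracted to a member of $\mathcal L_{\mathcal B}(\phi)$. By (1) and Lemma 2.2(a), $|\Theta^n(gh)|_{\mathcal B}$ is unbounded. But $\Theta^n(gh)$ lies in the product set $CC'$, on which $|\cdot|_{\mathcal B}$ is bounded. ∎

**Proposition 4.3.** *For every $\varepsilon>0$ there is $M$ with the following property. For each $m\ge M$ there is $K_m$ such that every balanced chain $Z$ on $F\sqcup\mathcal C$ satisfies*
$$\|Z\|_-+\|\Phi^mZ\|_+\le\varepsilon\big(\|Z\|_{\mathcal C}+\|\Phi^mZ\|_{\mathcal C}\big)+K_m\,\nu(Z).$$

The error term does not count cone vertices. This is what makes the inequality usable in $X$.

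*Proof.* Put $\ell_j=\|\Phi^jZ\|_{\mathcal C}$ and $\nu=\nu(Z)$.

*Step 1: slicing.* We show that there is $K\ge2$, independent of $Z$, such that
$$\sum_{j=p}^q\ell_j\le K\big(\ell_p+\ell_q+(q-p)\nu\big)\qquad(p\le q).\tag{3}$$
The idea is that of Gersten's converse to the combination theorem [Ge].

Carry out the construction of §4.3 for the single automorphism $\Phi$, with $\mathcal C$ in place of $\mathcal B$. Call the resulting graphs $Y',\Omega',X'$. The components of $\Omega'$ are the lines with vertices $(t^j,\Phi^jC)$, $j\in\mathbb Z$, and their stabilizers are the groups $N(C)$. So $X'$ satisfies (LI), by Lemma 4.2 and Theorem 2.4. Since $\Omega'$ is a forest, collapsing it equivariantly identifies the cycles of $Y'$ with those of $X'$. Hence every cycle $c$ of $Y'$ is a signed sum of $O(\mu(c))$ translates of finitely many cycles.

The function $c\mapsto\sum_j\|Z_{t^j,1}(c)\|_{\mathcal C}$ is subadditive, and it is invariant under sign and translation. It is therefore $O(\mu(c))$.

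Apply this to the following cycle. Between the fibres over $t^j$ and $t^{j+1}$, for $p\le j<q$, take the crossing edges with coefficients $\Phi^jZ$. Close up with optimal chains in the fibres over $t^p$ and $t^q$. For $p<q$ this cycle has $\mu=\ell_p+\ell_q+(q-p)\nu$, which proves (3).

*Step 2: exponential decay.* For $2n\le m$, put $s_n=\sum_{j=n}^{m-n}\ell_j$. Put $\theta=1-1/K$. If $2n+2\le m$, then (3) gives
$$s_n-s_{n+1}=\ell_n+\ell_{m-n}\ge s_n/K-m\nu .$$
So $s_{n+1}\le\theta s_n+m\nu$. Iterating, and applying (3) to $s_0$, we get
$$\ell_n+\ell_{m-n}\le s_n\le K\theta^n(\ell_0+\ell_m)+2Km\nu\qquad(2n<m).\tag{4}$$

*Step 3: polynomial cost.* There is a polynomial $p(n)$ such that $\Phi^{\pm n}:\widehat T_{\mathcal C}\to\widehat T_{(i,\pm)}$ is $p(n)$-Lipschitz on vertices. By equivariance it suffices to check the finitely many edges at $1$. For edges of $T$, use Lemma 2.3(b).

For an edge from $1$ to a cone vertex $C$, choose $1\ne g\in C$. The segment $[1,\Phi^{\pm n}(g)]$ meets $T_{\Phi^{\pm n}(C)}$. Every point of that tree is uniformly close to the cone vertex $\Phi^{\pm n}(C)$. So Lemma 2.3(b) applies again.

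It follows that
$$\|Z\|_-+\|\Phi^mZ\|_+\le p(n)(\ell_n+\ell_{m-n}).$$
Choose $n$ with $Kp(n)\theta^n\le\varepsilon$, put $M=2n+1$, and apply (4). ∎

## 5. Proof of Theorem B

If $\mathcal B=\{F\}$, then $\mathcal P_{\mathbf m}(\mathcal B)=\{G_{\mathbf m}\}$ and there is nothing to prove. Assume $\mathcal B\ne\{F\}$.

The constant $A$ of Proposition 4.1 does not depend on $\mathbf m$. Choose $M$ so that Proposition 4.3 holds for every $i$ with $\varepsilon=1/(2A)$. Fix $\mathbf m$ with all $m_i\ge M$. Let $K\ge1$ bound the resulting constants $K_{m_i}$.

**The main estimate.** Let $c$ be a cycle in $Y$, and abbreviate $Z_{v,i}=Z_{v,i}(c)$. Put
$$Z_v^{(i,-)}=-Z_{v,i},\qquad Z_v^{(i,+)}=\Psi_iZ_{vt_i^{-1},i}.$$
The equation $\partial c=0$ in the fibre over $v$ reads $\partial c_v+\sum_a\pi Z_v^a=0$. Hence $\|\sum_a\pi Z_v^a\|_{\mathcal B}\le|c_v|$. Let
$$\Sigma=\sum_{v,a}\|Z_v^a\|_{\mathcal C_a}=\sum_{v,i}\big(\|Z_{v,i}\|_{\mathcal C_i}+\|\Psi_iZ_{v,i}\|_{\mathcal C_i}\big).$$
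Sum Proposition 4.1 over $v$, and then use Proposition 4.3 and (2):
$$\Sigma\le A\sum_{v,i}\big(\|Z_{v,i}\|_{(i,-)}+\|\Psi_iZ_{v,i}\|_{(i,+)}\big)+A\sum_v|c_v|\le\tfrac12\Sigma+AK\mu(c).$$
Therefore
$$\Sigma\le2AK\mu(c).\tag{5}$$

**The peripheral subgroups.** If $c$ lies in $\Omega$, then $\mu(c)=0$. By (5), all $Z_{v,i}$ vanish, and so $c=0$. Thus $\Omega$ is a forest. By Bass–Serre theory, the stabilizers of its components are, up to conjugacy, the groups in $\mathcal P_{\mathbf m}(\mathcal B)$.

**Filling cycles.** Given $v$, $i$, and an edge of $\widehat T_{\mathcal C_i}$ from $x$ to $y$, close up $(v,i,y)-(v,i,x)$ to a cycle, using one path in each of the two adjacent fibres. Make these choices equivariantly, and call the resulting cycles *rectangles*. There are finitely many orbits of rectangles.

For each $(v,i)$, choose an optimal chain in $\widehat T_{\mathcal C_i}$ with boundary $Z_{v,i}$, and subtract the corresponding rectangles from $c$. This uses at most $\Sigma$ rectangles and removes all crossing edges. What remains is a sum of cycles in fibres, of total norm $O(\mu(c)+\Sigma)$.

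The fibres satisfy (LI). So by (5), $c$ is a signed sum of $O(\mu(c))$ translates of finitely many cycles. Every cycle in $X$ is the image of a cycle in $Y$. Hence $X$ satisfies (LI), and Theorem 2.4 shows that $G$ is hyperbolic relative to $\mathcal P_{\mathbf m}(\mathcal B)$.

**Properness.** Suppose $G$ preserves a component of $\Omega$. Since $\mathcal B\neq\{F\}$, the group $F$ fixes no vertex of this tree. So $F$ has a unique minimal subtree. It is $F$-cocompact because $F$ is finitely generated, and $G$-invariant because $F$ is normal. Its projection to the Cayley tree of $F_k$ is then finite, nonempty and $F_k$-invariant. This is impossible. ∎

## 6. Proof of Theorem C

Fix a relatively hyperbolic structure on $E$. Let $d$ be the word metric of a finite generating set containing $S$ and the $t_i$. A *relative path* is a path in the Cayley graph for this set together with all elements of the peripheral subgroups. We use the following facts.

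**(R1)** There is $\delta$ such that each vertex on a side of a relative geodesic triangle is within $d$-distance $\delta$ of a vertex on another side [Os, Theorem 3.26]. By bisection, each vertex of a relative geodesic is within $d$-distance $\delta\lceil\log_2L\rceil$ of any relative path of length $L\geq1$ with the same endpoints.

**(R2)** The vertices of a relative geodesic lie within bounded $d$-distance of any $d$-quasigeodesic with the same endpoints. The bound depends only on the quasigeodesic constants [Hr, Lemma 8.8].

**(R3)** An infinite nonparabolic subgroup contains an element $g$ whose powers form a quasigeodesic in the relative Cayley graph [Tu, Os]. By (R2), every relative geodesic from $g^{-N}$ to $g^N$ then has a vertex at bounded $d$-distance from $1$.

Call a malnormal system *parabolic* if its members are parabolic. The nontrivial intersections of $F$ with conjugates of peripheral subgroups form a malnormal family. So by (M4), the malnormal closure of finitely many finitely generated parabolic subgroups of $F$ is parabolic.

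**Ladders.** This construction follows [Mi]. Let $t=t_i^{\pm1}$ and $\Psi(g)=t^{-1}gt$. Let $h$ be a prefix of $\Psi^n(g)$. By bounded cancellation, there are prefixes $h_j$ of $\Psi^j(g)$, for $0\le j\le n$, such that $h_n=h$ and $h_j$ is uniformly close to $\Psi^{-1}(h_{j+1})$.

Consecutive points of the sequence $t^jh_j$ are then uniformly $d$-close. The sequence projects to $\bar t^{\,j}$ in $E/F$, and $\langle\bar t\rangle$ is undistorted. So it is a uniform $d$-quasigeodesic from a prefix of $g$ to $t^nh$. We call it the *ladder* of $h$.

**Lemma 6.1.** *If $\mathcal D$ is a parabolic malnormal system, then so is $\mathcal N_{\mathcal D}(\phi_i^{\pm1})$.*

*Proof.* Suppose some member is not parabolic, and choose $g$ in it as in (R3). Let $t=t_i^{\pm1}$ and $\Psi$ be as above. Write the reduced word $\Psi^n(g)$ as $huh^{-1}$, with $u$ cyclically reduced.

Every lamination attracting $[g]$ is carried by $\mathcal D$. So by Lemma 2.3(a), $|u|_{\mathcal D}$ is polynomially bounded in $n$. Each word in $W(\mathcal D)$ is a peripheral element multiplied on both sides by elements of a fixed finite set. Hence there is a relative path from $1$ to $u$ of polynomial length whose vertices lie within bounded $d$-distance of $F$.

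Put $x=t^nh$. Then $gx=xu$, and the ladder of $h$ shows that $d(1,x)=O(n)$. Let $N=n^2$. Join $g^{-N}$ to $g^N$ by a relative path in three parts:

1. a $d$-geodesic from $g^{-N}$ to $g^{-N}x=xu^{-N}$;
2. $2N$ translates of the path for $u$, ending at $xu^N=g^Nx$;
3. a $d$-geodesic from $g^Nx$ to $g^N$.

This path has polynomial length. By (R1) and (R3), one of its vertices is at $d$-distance $O(\log n)$ from $1$.

On the other hand, for some $\kappa>0$, the first and last parts stay at distance at least $\kappa n^2-O(n)$ from $1$. The middle part stays near $t^nF$, and hence at distance at least $\kappa n-O(1)$ from $1$. This is a contradiction for large $n$. ∎

**Lemma 6.2.** *If $i\ne j$, then every $\Lambda\in\mathcal L^\pm(\phi_i)\cap\mathcal L^\pm(\phi_j)$ is carried by a parabolic malnormal system.*

*Proof.* Choose $t=t_i^{\pm1}$ and $t'=t_j^{\pm1}$ so that $\Lambda$ is attracting for both induced automorphisms. Let $y\in W(\Lambda)$, and let $z$ be a vertex of a relative geodesic from $1$ to $y$. We first show that $z$ is uniformly $d$-close to $1$ or to $y$.

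By Lemma 2.2(b), some word $\Psi^n(s)$, with $s\in S^{\pm1}$, has prefixes $h$ and $hy$. Translate their ladders by $(t^nh)^{-1}$ and reverse them. We obtain uniform quasigeodesics starting at $1$ and at $y$. Their last points are at distance at most $1$, and their $l$-th points project to $\bar t^{-l}$. By (R1) and (R2), $z$ is uniformly close to the $l$-th point of one of them, for some $l$.

In particular $\bar z$ is uniformly close to $\bar t^{-l}$. The same argument with $t'$ shows that $\bar z$ is uniformly close to some $\bar t'^{-l'}$. The map $(l,l')\mapsto\bar t^{\,l}\bar t'^{-l'}$ is injective by hypothesis, and balls in $E/F$ are finite. So $l$ is uniformly bounded, and $z$ is uniformly close to $1$ or $y$.

The relative geodesic therefore has two equal or consecutive vertices, the first near $1$ and the second near $y$. Hence $W(\Lambda)$ is covered by finitely many right cosets of subgroups that are trivial or conjugate to peripheral subgroups. Intersecting with $F$, we cover $W(\Lambda)$ by finitely many cosets $Hv$. Here $v\in F$, each $H\le F$ is trivial or parabolic, and distinct groups $H$ intersect trivially.

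Let $y_n$ be the prefix of length $n$ of a ray in a generic leaf of $\Lambda$. Using the cover, write $y_n=h_nv_n$ with $h_n\in H_n$. If $H_n\ne H_{n+1}$, then
$$y_n\in H_nv_n\cap H_{n+1}v_{n+1}s^{-1}\quad\text{for some }s\in S^{\pm1}.$$
There are finitely many such intersections, each with at most one element. So $H_n$ is eventually a fixed group $H$.

The elements $h_n^{-1}h_{n+1}$ take finitely many values. So for large $n$ the $h_n$ lie in a finitely generated subgroup $H'\le H$, which is nontrivial and hence parabolic. The ray converges to a point of $\partial H'$, so a subray lies in $T_{H'}$. By birecurrence, the malnormal closure of $H'$ carries $\Lambda$. ∎

*Proof of Theorem C.* Let $\mathcal L=\bigcup_i\mathcal L^\pm(\phi_i)$. By taking a malnormal closure, choose a parabolic system $\mathcal D$ carrying every member of $\mathcal L$ that any parabolic system carries. Let $\mathcal B$ be the malnormal closure of $\mathcal D$ and all the systems $\mathcal N_{\mathcal D}(\phi_i^{\pm1})$.

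By Lemma 6.1, $\mathcal B$ is parabolic. So it carries the same members of $\mathcal L$ as $\mathcal D$. Thus $\mathcal N_{\mathcal B}(\phi_i^{\pm1})=\mathcal N_{\mathcal D}(\phi_i^{\pm1})\sqsubset\mathcal B$, which is (S1). Lemma 6.2 gives (S2). Hence $\mathcal B_0\sqsubset\mathcal B$, and $\mathcal B_0$ is parabolic. ∎

## 7. Proofs of Theorem A and Corollary D

*Proof of Theorem A.* Proposition 3.3 gives $\mathcal B_0$, and Theorem B gives part 1.

*Part 2.* Consider any relatively hyperbolic structure on $G_{\mathbf m}$. By Theorem C, the vertex stabilizers of $\Omega$ are parabolic. The edge stabilizers are infinite. So all vertex stabilizers in one component lie in a unique conjugate $P'$ of a peripheral subgroup. The stabilizer $P$ of that component normalizes $P'$, and hence lies in $P'$.

If $P$ were relatively hyperbolic, we could replace it in part 1 by its own peripheral subgroups [DS, Corollary 1.14]. By almost malnormality of the structure in part 1, $P$ would not be parabolic in the new structure. This is a contradiction.

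*Part 3.* If $\mathcal B_0=\emptyset$, then $G_{\mathbf m}$ is hyperbolic by part 1. The converse is Theorem C for the empty structure.

If $\mathcal B_0\ne\{F\}$, Theorem B gives proper peripheral subgroups. If $\mathcal B_0=\{F\}$, then the infinite normal subgroup $F$ is parabolic in every structure. Almost malnormality forces the peripheral subgroup containing it to be the whole group.

Suppose the $\phi_i^{m_i}$ do not freely generate $Q_{\mathbf m}$. Then some $z\in G_{\mathbf m}\setminus F$ centralizes $F$. In any structure, the groups $\langle g,z\rangle\cong\mathbb Z^2$, for $1\ne g\in F$, are parabolic, and they all contain $z$. So $F$ is parabolic, and $G_{\mathbf m}$ is not relatively hyperbolic. If they do freely generate, conjugation on $F$ gives $G_{\mathbf m}\cong E_{Q_{\mathbf m}}$.

*Part 4.* Infinite cyclic subgroups are undistorted in $\mathrm{Out}(F)$ [Al], and hence in $Q$. So Theorem C applies to $E_Q$, and $F$ is parabolic in every structure. We conclude as in part 3. ∎

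*Proof of Corollary D.* Clearly (a) implies (b). If a nontrivial element of $F_k$ has a periodic conjugacy class in $F$, then $G_{\mathbf m}$ contains $\mathbb Z^2$. So (b) implies (c).

Assume (c). The sinks are empty, so by Theorem A it suffices to show that no lamination is shared. Suppose otherwise. Let $\Lambda$ be minimal in $\mathcal L(\phi_a)\cap\mathcal L(\phi_b)$, where $a=(i,\pm)$, $b=(j,\pm)$ and $i\ne j$.

By Lemma 3.4 with $\mathcal B=\emptyset$, every sublamination $\Lambda'\subset\Lambda$ contains a member of $\mathcal L(\phi_a)$ and a member of $\mathcal L(\phi_b)$. A minimal member of $\mathcal L(\phi_a)\cup\mathcal L(\phi_b)$ inside $\Lambda'$ therefore belongs to both sets. Hence $\Lambda'=\Lambda$.

By [BFH2, Corollary 3.3.1], there is a homomorphism $\operatorname{Stab}(\Lambda)\to\mathbb Z$ whose kernel consists of the $\theta$ with $\Lambda\notin\mathcal L^\pm(\theta)$. The commutator $\theta=[\phi_i^{m_i},\phi_j^{m_j}]$ lies in this kernel.

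But $\theta$ is atoroidal, so a power of it fixing its laminations has empty sink. Theorem 2.1(b), applied to a leaf of $\Lambda$, shows that $\Lambda$ contains a member of $\mathcal L^\pm(\theta)$. That member must be $\Lambda$, a contradiction. ∎

## 8. Examples

The sinks lie below every saturated system. So if no lamination is shared, and the malnormal closure of the sinks carries no member of any $\mathcal L^\pm(\phi_i)$, then this closure is $\mathcal B_0$ and $\mathcal C_i$ is the sink of $\phi_i$.

We use the automorphisms
$$\alpha:\ a\mapsto ac,\ b\mapsto a,\ c\mapsto b,\qquad\qquad\beta:\ a\mapsto ad,\ b\mapsto a,\ c\mapsto b,\ d\mapsto c .$$
Their characteristic polynomials on homology, $x^3-x^2-1$ and $x^4-x^3-1$, are minimal polynomials of Pisot numbers. So they are fully irreducible [GS], and no power is induced by a surface homeomorphism [St]. Hence they are atoroidal [BH, Theorem 4.1].

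Consider the free product of $\alpha$ or $\beta$ with an identity automorphism. Its sink consists of the conjugates of the fixed factor, since every class with a syllable in the other factor grows exponentially. It has one attracting and one repelling lamination, and the smallest free factor carrying either is the other factor.

**Example 8.1** (the question in [GG1, Example 6.2]). Let $F=\langle a,b,c,d,e\rangle$. Let $\Phi_1$ extend $\alpha$ by $d\mapsto dc$, $e\mapsto ec$. Let $\Phi_2$ extend $\beta$ by $e\mapsto e$. Ghosh and Gültepe ask whether, for large exponents, the extension is hyperbolic relative to $\langle e,t_2\rangle$.

Their example takes $\phi_1$ to have no nonattracted classes, but $\Phi_1$ fixes $da^{-1}$ and $ea^{-1}$. So $\Phi_1=\alpha*\mathrm{id}$, and the two sinks are represented by $A_1=\langle da^{-1},ea^{-1}\rangle$ and $A_2=\langle e\rangle$. Their conjugates form a malnormal system, because $\{da^{-1},ea^{-1},e,b,c\}$ is a basis. The laminations have free factor supports of ranks $3$ and $4$. So none is shared, and none is carried by $A_1$ or $A_2$.

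By Theorem A, for large exponents the extension is hyperbolic relative to
$$\langle da^{-1},ea^{-1}\rangle\times\langle t_1\rangle\quad\text{and}\quad\langle e\rangle\times\langle t_2\rangle ,$$
and neither subgroup can be omitted. Thus the group is relatively hyperbolic, though not relative to $\langle e,t_2\rangle$ alone. Each peripheral subgroup has cyclic image in $F_2$.

**Example 8.2.** Let $F=\langle x,y,z,u,v,w\rangle$. Let $\Phi_1$ fix $x,y$ and act as $\beta$ on $\langle z,u,v,w\rangle$. Let $\Phi_2$ fix $y,z$ and act as $\beta$ on $\langle x,u,v,w\rangle$.

The malnormal closure of the sinks is represented by $\langle x,y,z\rangle$. The laminations of $\phi_1$ and $\phi_2$ have distinct free factor supports of rank $4$. So this closure is $\mathcal B_0$. For large exponents, $G_{\mathbf m}$ is hyperbolic relative to the right-angled Artin group
$$P=\langle x,y,z,t_1,t_2\mid[t_1,x],[t_1,y],[t_2,y],[t_2,z]\rangle .$$
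This group surjects onto $F_2$ with nonabelian free kernel $P\cap F$. Its Euler characteristic is $0$, so $P\cap F$ is infinitely generated.

## References

* [Aj] SK Kiran Ajij, *Hyperbolicity of multiple ascending HNN extensions of free groups*, arXiv:2604.19154.
* [Al] E. Alibegović, *Translation lengths in Out(Fₙ)*, Geom. Dedicata 92 (2002).
* [BF] M. Bestvina, M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992).
* [BFH1] M. Bestvina, M. Feighn, M. Handel, *Laminations, trees, and irreducible automorphisms of free groups*, Geom. Funct. Anal. 7 (1997).
* [BFH2] M. Bestvina, M. Feighn, M. Handel, *The Tits alternative for Out(Fₙ) I*, Ann. of Math. 151 (2000).
* [BH] M. Bestvina, M. Handel, *Train tracks and automorphisms of free groups*, Ann. of Math. 135 (1992).
* [Bo] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
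* [Br] P. Brinkmann, *Hyperbolic automorphisms of free groups*, Geom. Funct. Anal. 10 (2000).
* [DL] F. Dahmani, R. Li, *Relative hyperbolicity for automorphisms of free products and free groups*, J. Topol. Anal. 14 (2022).
* [DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005).
* [DT] S. Dowdall, S. Taylor, *Hyperbolic extensions of free groups*, Geom. Topol. 22 (2018).
* [FH] M. Feighn, M. Handel, *The recognition theorem for Out(Fₙ)*, Groups Geom. Dyn. 5 (2011).
* [Ge] S. Gersten, *Cohomological lower bounds for isoperimetric functions on groups*, Topology 37 (1998).
* [GG1] P. Ghosh, F. Gültepe, *Geometry of extensions of free groups via automorphisms with fixed points on the complex of free factors*, arXiv:2404.19058.
* [GG2] P. Ghosh, F. Gültepe, *Relative hyperbolicity of free extensions of free groups*, arXiv:2307.09674.
* [Gh] P. Ghosh, *Relative hyperbolicity of free-by-cyclic extensions*, Compos. Math. 159 (2023).
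* [GL] F. Gautero, M. Lustig, *The mapping-torus of a free group automorphism is hyperbolic relative to the canonical subgroups of polynomial growth*, arXiv:0707.0822.
* [GM] D. Groves, J. Manning, *Dehn filling in relatively hyperbolic groups*, Israel J. Math. 168 (2008).
* [GS] S. Gersten, J. Stallings, *Irreducible outer automorphisms of a free group*, Proc. Amer. Math. Soc. 111 (1991).
* [Ha] M. Hagen, *A remark on thickness of free-by-cyclic groups*, Illinois J. Math. 63 (2019).
* [HM] M. Handel, L. Mosher, *Subgroup decomposition in Out(Fₙ)*, Mem. Amer. Math. Soc. 264 (2020).
* [Hr] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).
* [KL] I. Kapovich, M. Lustig, *Ping-pong and Outer space*, J. Topol. Anal. 2 (2010).
* [KM] I. Kapovich, A. Myasnikov, *Stallings foldings and subgroups of free groups*, J. Algebra 248 (2002).
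* [Mi] M. Mitra, *Cannon–Thurston maps for hyperbolic group extensions*, Topology 37 (1998).
* [MP] E. Martínez-Pedroza, *A note on fine graphs and homological isoperimetric inequalities*, Canad. Math. Bull. 59 (2016).
* [MR] M. Mj, L. Reeves, *A combination theorem for strong relative hyperbolicity*, Geom. Topol. 12 (2008).
* [Os] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).
* [St] J. Stallings, *Topologically unrealizable automorphisms of free groups*, Proc. Amer. Math. Soc. 84 (1982).
* [Tu] P. Tukia, *Convergence groups and Gromov's metric hyperbolic spaces*, New Zealand J. Math. 23 (1994).
* [Uy] C. Uyanik, *Hyperbolic extensions of free groups from atoroidal ping-pong*, Algebr. Geom. Topol. 19 (2019).
* [Ya] W. Yang, *Peripheral structures of relatively hyperbolic groups*, J. Reine Angew. Math. 689 (2014).
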